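\documentclass[a4paper,oneside,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\rr{\mathbb R}\def\nn{\mathbb N}\def\cc{\mathbb C}
\def\i{{\rm i}}\def\e{{\rm e}}\def\rx{{\rm x}}\def\ry{{\rm y}}
\def\cD{\mathcal D}\def\cU{\mathcal U}\def\cW{\mathcal W}\def\cS{\mathcal S}
\def\cC{\mathcal C}\def\cN{\mathcal N}\def\cR{\mathcal R}
\def\fA{\mathfrak A}\def\fh{\mathfrak h}\def\bS{\mathbf S}
\def\sa{\mathsf a}\def\sA{\mathsf A}
\def\LD{\mathcal L(\mathcal D)}\def\coinf{C_{\rm c}^\infty}
\def\inn{{\rm in}}\def\out{{\rm out}}\def\F{{\rm F}}\def\one{\mathbf 1}
\def\Op{{\rm Op}}\def\ad{{\rm ad}}\def\WF{{\rm WF}}\def\supp{{\rm supp}\,}
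\def\dv{\,d{\rm vol}_g}\def\fl{[[\lambda]]}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\wick}[1]{{:}#1{:}}

\begin{document}
\title[The interacting $S$-matrix]{The interacting $S$-matrix\\ on asymptotically Minkowski spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a massive scalar field with polynomial self-interaction on four-dimensional spacetimes whose metric is a short-range perturbation of the Minkowski metric. We prove that once the mass is renormalized as in flat space, the $S$-matrix has a strong adiabatic limit to all orders in the coupling, and that this limit is unitary. We then obtain the Gell-Mann--Low formula for the global Feynman propagator of G\'erard and Wrochna, and the LSZ asymptotic condition. The metric need not be symmetric, analytic, or close to the flat one in any bounded region.
\end{abstract}
\maketitle

\section{Introduction \& summary}

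\subsection{Introduction}
On Minkowski space, the scattering operator of a self-interacting scalar field of mass $m>0$ is formally the time-ordered exponential
\begin{equation}\label{eq:dyson}
\bS={\rm T}\exp\Big(\i\int L(\lambda,\phi(x))\,dx\Big).
\end{equation}
Its expansion in the coupling constant $\lambda$ is a sum over graphs whose lines are Feynman propagators. To give it a meaning one has to multiply propagators at coinciding points, and to integrate the vertices over all of spacetime. The two problems can be separated by replacing $\lambda$ with $\lambda f(x)$ for a test function $f$. Epstein and Glaser solved the first one in \cite{EG1}, where they also showed that the Green functions converge as $f\to1$ (the \emph{weak adiabatic limit}). In \cite{EG2} they proved convergence of the operators themselves (the \emph{strong adiabatic limit}). We refer to \cite{Du1,Du2} for later developments.

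On curved spacetimes the first problem was solved by Brunetti and Fredenhagen \cite{BF} and, in a locally covariant way, by Hollands and Wald \cite{HW1,HW2}. This yields the local algebras of the interacting theory, which are insensitive to the behaviour of $f$ at large distances. It does not yield a scattering operator or a distinguished state. Such states have been obtained with the help of symmetries, for instance at thermal equilibrium \cite{FL} and on de Sitter space \cite{Ho}.

For the \emph{free} field the global theory is well developed. Wald \cite{Wa} and Dimock \cite{Di} constructed the $S$-matrix for compactly supported perturbations of the flat metric. Following the work of Gell-Redman, Haber and Vasy on the wave equation \cite{GHV}, G\'erard and Wrochna showed that on asymptotically Minkowski spacetimes the Klein--Gordon operator with Feynman conditions at infinite times is Fredholm \cite{GW1}, and in fact invertible \cite{GW2}. Its inverse $G_\F$ is also a boundary value of the resolvent \cite{Va,Ta}. See \cite{DS,MV,Mo} for other classes of spacetimes and for Klein--Gordon scattering on them.

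To our knowledge it has remained open whether $G_\F$ can be used for the purpose that motivates it, namely whether the renormalized graphs built from it can be integrated over spacetime and add up to a unitary operator. The integrals do not converge absolutely. The arguments of \cite{EG1,EG2} rest on conservation of energy and momentum, which is lost. Moreover the metric creates particles, and the renormalized distributions are specified only through local properties.

In the present paper we answer this question positively, to all orders in $\lambda$, on all four-dimensional spacetimes of the class considered in \cite{GW1}.

\subsection{Main result}
We write $x=(t,\rx)\in M=\rr^{1+3}$, and denote by $S^\mu$ the space of smooth functions with $\partial^\alpha f=O(\jb x^{\mu-|\alpha|})$ for all $\alpha$. Let $\eta$ be the Minkowski metric, and $g$ a Lorentzian metric such that
\[
({\rm aM})\qquad g_{\mu\nu}-\eta_{\mu\nu}\in S^{-\delta}\ \hbox{ for some }\delta>1,\qquad dt\hbox{ is everywhere timelike}.
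\]
Every four-dimensional spacetime in \cite{GW1} has this form after a compactly supported change of coordinates, see Remark \ref{rem:cerf}. We set $P=-\Box_g+m^2$ with $m>0$.

Let $\cW(g)$ be the algebra of Wick polynomials of the free field $\phi$. By a \emph{source} we mean a formal series in $\lambda$, without constant term, whose coefficients are finite sums $\sum_l\int u_l\phi^l\dv$ with real $u_l\in\coinf(M)$. We fix any system of time-ordered products satisfying the axioms of Hollands and Wald (see Subsect.~\ref{ss:axioms}). It assigns to each source $F$ a unitary $\cS(F)={\rm T}\exp(\i F)\in\cW(g)\fl$. An \emph{interaction} is a series $L(\lambda,\phi)=\sum_{n\geq1}\lambda^nL_n(\phi)$ of real polynomials, for example $-\lambda\phi^4$, and we set
\[
L[f]=\int L(\lambda f(x),\phi(x))\dv .
\]
An \emph{adiabatic cutoff} is a sequence of real functions $f_R\in\coinf(M)$ which is bounded in $S^0$ and tends pointwise to $1$. The usual example is $f_R(x)=\chi(x/R)$ with $\chi(0)=1$.

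Let $\omega(k)=(k^2+m^2)^{1/2}$ and $e_k(x)=(2\pi)^{-3/2}(2\omega)^{-1/2}\e^{-\i\omega t+\i k\cdot\rx}$. We work in the bosonic Fock space over $L^2(\rr^3)$, with vacuum $\Omega$ and free Hamiltonian $H_0=d\Gamma(\omega)$, on the Fr\'echet space
\[
\cD=\textstyle\bigcap_n{\rm Dom}\,H_0^n .
\]
The algebra $\cW(g)$ has two representations $\pi_\inn$, $\pi_\out$ on $\cD$, in which $\phi$ is asymptotic to the Minkowski field as $t\to-\infty$, resp. $t\to+\infty$. They are related by $\pi_\out=\bS_0\pi_\inn\bS_0^{-1}$, where the unitary $\bS_0$ is the free $S$-matrix. The functional
\[
\jb A_\F=\frac{(\Omega|\bS_0\pi_\inn(A)\Omega)}{(\Omega|\bS_0\Omega)}
\]
obeys Wick's rule, with time-ordered two-point function $-\i G_\F$. These facts are checked in Subsect.~\ref{ss:free}. Thus $\jb{\cS(F)}_\F$ is the sum of renormalized Feynman graphs with propagator $-\i G_\F$, and $\cN_R=\jb{\cS(L[f_R])}_\F$ is the sum of vacuum graphs. Limits of formal series are always taken coefficient by coefficient.

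\begin{theorem}\label{thm:main}
For each interaction $L^0$ there is a unique $c(\lambda)\in\lambda\rr\fl$ such that the following holds for $L=L^0+c(\lambda)\phi^2$, for every metric satisfying $({\rm aM})$ and every adiabatic cutoff.
\begin{enumerate}
\item For each source $J$, the limit
\[
\bS(J)=\lim_{R\to\infty}\frac{|\cN_R|}{\cN_R}\,\bS_0\,\pi_\inn\big(\cS(L[f_R]+J)\big)
\]
exists on every vector of $\cD$, in the topology of $\cD$, and so does the limit of the adjoints. It is independent of the cutoff, and
\[
\bS(J)^*\bS(J)=\bS(J)\bS(J)^*=\one\ \hbox{ on }\cD\fl .
\]
In particular the $S$-matrix $\bS=\bS(0)$ exists and is unitary.
\item The generating functionals of the interacting fields and of the Green functions converge:
\begin{gather*}
\pi_\inn\big(\cS(L[f_R])^{-1}\cS(L[f_R]+J)\big)\to\bS^{-1}\bS(J),\\
\frac{\jb{\cS(L[f_R]+J)}_\F}{\jb{\cS(L[f_R])}_\F}\to\frac{(\Omega|\bS(J)\Omega)}{(\Omega|\bS\Omega)} .
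\end{gather*}
\item Let $\phi_{\rm int}(u)=(\i\lambda)^{-1}\partial_\epsilon\bS^{-1}\bS(\epsilon\lambda\phi(u))|_{\epsilon=0}$. There is $Z\in1+\lambda\cc\fl$, independent of $g$, with the following property. Let $u\in\coinf(\{t<-1\})$ be real, $v=\int z(k)e_k\,dk$ with $z\in\coinf(\rr^3)$, and $h\in\coinf(]1,2[)$ with $\int h=1$. Then, as sesquilinear forms on $\cD$,
\[
\int\frac{h(t/T)}{|T|}\,\overline{v(x)}\,\phi_{\rm int}\big(u(\cdot-x)\big)\,dx\to
\begin{cases}Z\,a(z^u),&T\to-\infty,\\ Z\,\bS^{-1}a(z^u)\bS,&T\to+\infty,\end{cases}
\]
where $z^u(k)=(2\omega)^{-1}z(k)\int u(x)\e^{\i\omega t-\i k\cdot\rx}dx$.
\end{enumerate}
\end{theorem}

The series $c(\lambda)$ is the mass counterterm of the flat theory. Thus the curvature calls for no further infrared renormalization, and only a phase is divided out. The second formula in (2) is the Gell-Mann--Low formula. Statement (3) is the LSZ asymptotic condition. Together with (1) it says that the incoming and the outgoing particle states span the same space, which is asymptotic completeness in the sense of perturbation theory.

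The theorem concerns formal power series, and we make no claim about their summation. The assumptions $m>0$ and $\delta>1$ are both used in the proof.

\subsection{Outline of proofs}
We do not estimate individual graphs. Instead we switch off both the coupling and the curvature shortly after time $t$, and differentiate in $t$. For the coupling this device is used by Fredenhagen and Lindner \cite{FL}. For the metric it is a version of the deformation argument of Fulling, Narcowich and Wald \cite{FNW}. The outcome is a Hamiltonian on the \emph{flat} Fock space, free of ultraviolet divergences, whose density at $x$ depends only on $g$ and $f$ near $x$. We show that the smoothness axiom of Hollands and Wald, although qualitative, forces this density to be a symbol in $x$ with values in an algebra of almost local Wick polynomials.

Next we remove, up to errors $O(\jb x^{-5})$, the terms by which the vacuum or a single particle could decay. In order $\lambda^0$ this plays the role of the approximate diagonalization in \cite{GW1,GW3}. In higher orders it is a spacetime-dependent form of the dressing transformation of Greenberg--Schweber and Faddeev \cite{GS,Fa}. Local dressings are also used in many-body adiabatic theory \cite{BDF}.

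Besides scalars, three kinds of terms remain. The non-decaying one-particle terms depend only on the flat theory, and Lorentz covariance shows that one counterterm cancels them. The non-decaying collision terms are controlled by Kato smoothness \cite{Ka}, along the lines of Iorio and O'Carroll \cite{IO}. The rest is integrable in time. All these estimates lose powers of the energy. The loss is harmless because in each order the evolution grows polynomially in time, with an exponent that does not depend on the norm.

\subsection{Plan of the paper}
Sect.~\ref{sec:model} contains the symbolic calculus and the normal form for a class of model Hamiltonians. Their scattering theory is the subject of Sect.~\ref{sec:scat}. In Sect.~\ref{sec:am} we reduce the renormalized theory to the model case and prove Thm.~\ref{thm:main}. Three technical lemmas are proved in Appendix \ref{app}.

\section{Model Hamiltonians}\label{sec:model}

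\subsection{Notation}
We may assume that $1<\delta\le2$. The index $\nu$ runs over $0,\dots,3$, with $\partial_0=\partial_t$. In the expressions $\partial_j$, $\nabla_j$, ${\rm d}_j$ the index runs over $1,2,3$. These indices are summed when repeated.

We set $\fh^r={\rm Dom}\,\omega^r$ and denote by $\cD_N$ the $N$-particle part of $\cD$. We write $\varphi(z)=a^*(z)+a(z)$. Spacetime translations act by $\tau_xa^*(z)=a^*(z_x)$, where $z_x=\e^{\i\omega t-\i k\cdot\rx}z$.

Let $\LD$ be the algebra of operators $A$ such that $A$ and $A^*$ are continuous on $\cD$. A family in $\LD$ is \emph{bounded} if it is equicontinuous together with the family of adjoints. We write $A=O(\epsilon)$ if $\epsilon^{-1}A$ ranges over a bounded family. Convergence in $\LD$ means convergence in $\cD$, on each vector, of the operators and of their adjoints. Products of bounded families are bounded, and products of convergent sequences converge.

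\subsection{Almost local Wick polynomials}
A Wick monomial of \emph{type} $(p,q)$ is
\[
\int w(k,k')\,a^*(k_1)\cdots a^*(k_p)\,a(k_1')\cdots a(k_q')\,dk\,dk',
\]
with a kernel $w$ that is symmetric in $k\in\rr^{3p}$ and in $k'\in\rr^{3q}$.

\begin{lemma}\label{lem:sector}
For a family of Wick polynomials of bounded degree the following are equivalent: the kernels are equicontinuous as operators $\cD_q\to\cD_p$; the family is equicontinuous on $\cD$; it is equicontinuous on each $\cD_N$.
\end{lemma}
\begin{proof}
On $\cD_N$ a monomial acts as $w\otimes\one$ followed by symmetrization, times a factor at most $(N+p)^{(p+q)/2}$. Since $N\le H_0/m$, the first property implies the second, which implies the third. Finally, the block $\cD_q\to\cD_p$ of a polynomial is a non-zero multiple of its kernel of type $(p,q)$, plus contributions of the types $(p-l,q-l)$, $l\geq1$. Induction on $q$ gives the first property.
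\end{proof}

\begin{definition}
We denote by $\fA$ the space of Wick polynomials $A$ with smooth kernels such that for each $r\in\nn$ there are $r'$, $C$ with
\begin{equation}\label{eq:defA}
|\partial^\alpha w(k,k')|\le C\min\big(\jb k^{-r}\jb{k'}^{r'},\ \jb k^{r'}\jb{k'}^{-r}\big),\quad|\alpha|\le r .
\end{equation}
Let $\|A\|_{r,r'}$ be the best constant $C$. A subset of $\fA$ is \emph{bounded} if its degrees are bounded and if for each $r$ some $\|\cdot\|_{r,r'}$ is bounded on it. A sequence \emph{converges} if it is bounded and its kernels converge pointwise.
\end{definition}

If $A_l\to A$, Ascoli's theorem shows that for each $r$ we have $\|A_l-A\|_{r,r'}\to0$ for some $r'$. The elements of type $(p,0)$ are those with Schwartz kernels.

\begin{lemma}\label{lem:alg}
\begin{enumerate}
\item $\fA$ is a $*$-subalgebra of $\LD$. The product and the inclusion preserve boundedness and convergence.
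\item If $A,B$ range over a bounded set and $\ry\in\rr^3$, then $\jb\ry^N[\tau_{(0,\ry)}B,A]$ is bounded in $\fA$ for each $N$.
\item If $A(\rx)$ ranges over a bounded set and $F$ is a scalar function, then uniformly in $t$
\[
\int F(\rx)\,\tau_xA(\rx)\,d\rx=
\begin{cases}O(\|F\|_{L^1})&\hbox{for all types},\\ O(\|F\|_{L^2})&\hbox{for types with }p+q\geq1,\\ O(\|F\|_{L^\infty})&\hbox{for types with }p,q\geq1 .\end{cases}
\]
In each case, dominated pointwise convergence of the integrand implies convergence in $\LD$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Wick's theorem the kernels of a product are sums of terms
\[
\int w_1(k;l,k_1')\,w_2(l,k_2;k')\,dl .
\]
Apply the first bound in \eqref{eq:defA} to $w_1$, and then to $w_2$ with an index large enough to absorb the growth in $l$. This gives the first bound for the product, and the second follows by taking adjoints. In a commutator at least one momentum $l_1$ is contracted, and the translation produces a factor $\e^{\pm\i\ry\cdot l_1}$. Integrations by parts in $l_1$ gain any power of $\jb\ry^{-1}$, whereas $\partial^\alpha$ costs at most $\jb\ry^{|\alpha|}$. This proves (2).

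For (3) we can take $t=0$. Given $r$, the kernel $\jb k^rw\jb{k'}^{-r'}$ and its derivatives of order at most four are in $L^2$ for $r'$ large. Hence, for $\psi\in\cD_p$ and $\psi'\in\cD_q$,
\[
|(\psi|(\tau_xw)\psi')|\le C\,n_\rx(\jb k^{-r}\psi)\,n_\rx(\jb{k'}^{r'}\psi'),\qquad n_\rx(\psi)=\|\jb{\i\nabla_{k_1}-\rx}^{-2}\psi\| ,
\]
where $n_\rx(\psi)=|\psi|$ if there is no particle. If there is at least one, then $\int n_\rx(\psi)^2d\rx=C\|\psi\|^2$. Now (3), and the assertion on the inclusion, follow from the Cauchy--Schwarz inequality, dominated convergence and Lemma \ref{lem:sector}.
\end{proof}

\subsection{Symbolic calculus}
Let $S^\mu(\fA)$ be the space of maps $A:M\to\fA$, with kernels smooth in all variables, such that $\jb x^{|\beta|-\mu}\partial_x^\beta A(x)$ is bounded in $\fA$ for each $\beta$. We set
\[
\Op_t(A)=\int\tau_xA(x)\,d\rx,\qquad(\ad_BA)(x)=\int[\tau_{(0,\ry)}B(t,\rx+\ry),A(x)]\,d\ry .
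\]
By Lemma \ref{lem:alg} (2) and Peetre's inequality,
\begin{equation}\label{eq:ad}
B\in S^\mu(\fA),\ A\in S^{\mu'}(\fA)\ \Rightarrow\ \ad_BA\in S^{\mu+\mu'}(\fA).
\end{equation}
The integral $\Op_t(B)$ need not define an operator, but $[\Op_t(B),\cdot]$ is always a derivation of $\fA$, and $[\Op_t(B),\tau_xA(x)]=\tau_x(\ad_BA)(x)$.

The derivation ${\rm d}_\nu=\partial_\nu\tau_x|_{x=0}$ multiplies a kernel by $\i\Delta_\nu$, where
\[
\Delta=\Big(\sum\omega(k_i)-\sum\omega(k_i'),\ \sum k_i'-\sum k_i\Big).
\]
With $\nabla_\nu=\partial_\nu+{\rm d}_\nu$ we have
\begin{equation}\label{eq:rules}
\begin{gathered}
[\Op_t(B),\Op_t(A)]=\Op_t(\ad_BA),\\
\partial_t\Op_t(B)=\Op_t(\nabla_0B),\qquad\Op_t(\nabla_jB)=0 .
\end{gathered}
\end{equation}
These are identities between derivations. They are identities between operators if $B\in S^{-\infty}(\fA)$ and $\Op_t(A)$ is defined by Lemma \ref{lem:alg} (3).

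For $B=B^*$ we define the \emph{gauge transformation}
\begin{equation}\label{eq:gauge}
K\mapsto\e^{\i\,\ad_B}K+\int_0^1\e^{\i s\,\ad_B}\nabla_0B\,ds .
\end{equation}
By \eqref{eq:rules} it describes how the equation $\partial_tW=\i\Op_t(K)W$ changes when $W$ is replaced by $\e^{\i\Op_t(B)}W$. We use it in two cases, in both of which the exponential series is finite in each order of $\lambda$. In the first, $B$ is a multiple of $\lambda$. In the second, $B$ is a \emph{shear}:
\[
B(x)=\int b(x;\ry,\ry')\,\wick{\varphi_\vartheta(\ry)\varphi_\vartheta(\ry')}\,d\ry\,d\ry',\qquad\varphi_\vartheta(\ry)=\e^{\i\vartheta}a^*(\ry)+\e^{-\i\vartheta}a(\ry).
\]
Here $a(\ry)$ is the annihilation operator in position space, $\vartheta$ is fixed, and $b$ is a symbol in $x$ with values in real Schwartz functions. Since the $\varphi_\vartheta(\ry)$ commute, the square of the derivation $[\Op_t(B),\cdot]$ vanishes on linear elements. By the Leibniz rule and continuity, this derivation is nilpotent on polynomials of given degree. Its exponential is therefore a $*$-automorphism of $\fA$.

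\subsection{Assumptions of the model}
We fix an adiabatic cutoff, set $f_\infty=1$, and consider families of symbols indexed by $R\in\overline\nn=\nn\cup\{\infty\}$. The index $R$ is often omitted. Let $\Sigma^\mu$ be the space of bounded families $A_R$ in $S^\mu(\fA)$ such that $A_R\in S^{-\infty}(\fA)$ for finite $R$, and $A_R(x)\to A_\infty(x)$ for each $x$. For $n\geq1$ let $\cC_n$ be the space of families of the form
\[
f^nA+\partial_\nu(f^n)A^\nu+\Sigma^{-\delta},\qquad A,A^\nu\in\fA .
\]
We call the constants $A,A^\nu$ the \emph{leading coefficients}, and regard them as part of the data. Second derivatives of $f^n$, and products of two first derivatives, are bounded in $S^{-2}$. Expanding $f^n(t,\rx+\ry)$ to first order in $\ry$ and using $f^l\partial_\nu f^n=\frac n{n+l}\partial_\nu f^{n+l}$, we obtain
\[
\nabla_\nu\cC_n\subset\cC_n,\qquad\ad_{\cC_n}\cC_l\subset\cC_{n+l}.
\]
The leading coefficients of the result are given by fixed expressions in those of the arguments. If one argument of $\ad$ is in $\cC_n$ and the other in $S^{-\delta}(\fA)$, the result is in $\Sigma^{-\delta}$.

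A \emph{model Hamiltonian} is a selfadjoint series $K=\sum_{n\geq0}\lambda^nK_n$ such that
\[
({\rm mod})\qquad
\begin{array}{l}
K_0\in S^{-\delta}(\fA)\hbox{ is independent of }R\hbox{ and has only types with }p+q=2,\\[1mm]
K_n\in\cC_n\hbox{ for }n\geq1 .
\end{array}
\]

\subsection{Normal form}
We call a type $(p,q)$ \emph{off-shell} if $\min(p,q)\le1$ and $p\neq q$, and a \emph{collision type} if $p,q\geq2$. The only other types are $(0,0)$ and $(1,1)$.

Fix an even real $\kappa_0\in\coinf(\rr^3)$ equal to $1$ near $0$. If $\varepsilon$ is a smooth function with polynomially bounded derivatives, let $Q(\varepsilon)\in\fA$ be the element of type $(1,1)$ with kernel $(2\pi)^{-3}\kappa_0(k-k')\varepsilon(\frac{k+k'}2)$.

\begin{proposition}\label{prop:nf}
Assume $({\rm mod})$. Then $K$ can be transformed into a model Hamiltonian $\tilde K$ in \emph{normal form}, meaning that
\begin{enumerate}
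\item the off-shell part of $\tilde K_0$ is in $S^{-5}(\fA)$, and that of $\tilde K_n$, $n\geq1$, is in $\Sigma^{-5}$;
\item for $n\geq1$ there are real functions $\varepsilon_n,\varepsilon_n^j$ such that the $(1,1)$ part of $\tilde K_n$ is
\begin{equation}\label{eq:onebody}
f^nQ(\varepsilon_n)+\partial_j(f^n)Q(\varepsilon_n^j)+\Sigma^{-\delta}.
\end{equation}
\end{enumerate}
The transformation has finitely many steps in each order. In order zero these are gauge transformations by shears in $S^{-\delta}(\fA)$, additions of divergences $\nabla_jC^j$, and removal of scalars. In order $n\geq1$ they are gauge transformations by $\lambda^nB$ and additions of $\lambda^n\nabla_jC^j$, with $B,C^j\in\cC_n$. The functions $\varepsilon_n,\varepsilon^j_n$ and the leading coefficients of these $B$ depend only on the leading coefficients of $K_1,\dots,K_n$.
\end{proposition}
\begin{proof}
For off-shell types we have $|\Delta|\geq c\jb{k,k'}^{-1}$. If $p=0$ or $q=0$ this is clear, since $|\Delta_0|\geq m$. Otherwise one of the two total four-momenta has mass $m$ and the other has mass at least $2m$. The difference of their Minkowski squares is then at least $3m^2$ and at most $C|\Delta|\jb{k,k'}$.

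It follows that multiplication of kernels by $-\i\Delta_\nu/|\Delta|^2$ defines maps $I^\nu$ on the off-shell part of $\fA$. They preserve bounded sets and commute with $*$, and ${\rm d}_\nu I^\nu=\one$. Thus for off-shell symbols
\begin{equation}\label{eq:homol}
A-\nabla_\nu I^\nu A=-\partial_\nu I^\nu A .
\end{equation}

\emph{Step 1.} Suppose that the off-shell part $A$ of $K_0$ is in $S^{-\mu}(\fA)$, with $\mu\geq\delta$. Split the position space kernel of the $(2,0)$ part of $-I^0A$ into real and imaginary parts. This gives shears $B_1,B_2\in S^{-\mu}(\fA)$, with $\vartheta=0$ and $\vartheta=\pi/4$, such that $B_1+B_2$ has off-shell part $-I^0A$. By \eqref{eq:ad} the two gauge transformations add $\nabla_0(B_1+B_2)$ to $K_0$, modulo $S^{-\mu-\delta}(\fA)$. We also subtract $\nabla_jI^jA$ and discard the scalar part. By \eqref{eq:homol} the new off-shell part is in $S^{-\mu-1}(\fA)$. The $K_n$ with $n\geq1$ change only by elements of $\Sigma^{-\delta}$. Four repetitions give (1) for $K_0$.

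\emph{Step 2.} Suppose that the orders below $n$ are in normal form, and that the off-shell part $A\in\cC_n$ of $K_n$ is in $\Sigma^{-\mu}$, with $\mu\geq0$. Take $B=-I^0A$. The gauge transformation by $\lambda^nB$ preserves $({\rm mod})$, leaves the lower orders unchanged, and adds $\nabla_0B+\i\,\ad_BK_0$ to $K_n$. After subtracting $\nabla_jI^jA$, the off-shell part is in $\Sigma^{-\mu-1}$. Five repetitions give (1).

\emph{Step 3.} Let $A^0$ be the $(1,1)$ part of the coefficient of $\partial_0(f^n)$ in $K_n$. The gauge transformation by $-\lambda^nf^nA^0$ removes it. Property (1) is preserved, because the commutator of two elements of type $(1,1)$ is of type $(1,1)$.

Now let $A=A^*\in\fA$ be of type $(1,1)$ with kernel $w$, and set $\varepsilon(k)=(2\pi)^3w(k,k)$. The kernel of $A-Q(\varepsilon)$ vanishes on the diagonal. Using Taylor's formula for $|k-k'|\le2$ and division by $|k-k'|^2$ for $|k-k'|\geq1$, we write $A-Q(\varepsilon)={\rm d}_jC^j$ with selfadjoint $C^j\in\fA$ of type $(1,1)$. For a scalar function $F$ this gives
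\[
FA-\nabla_j(FC^j)=FQ(\varepsilon)-(\partial_jF)C^j .
\]
We apply this first with $F=f^n$, and then with $F$ equal to each spatial derivative of $f^n$. This gives (2). The last assertion is clear from the construction.
\end{proof}

If $K_0=0$, then Step 1 is void. If in addition $K$ is independent of $x$ for $R=\infty$, then so is $\tilde K$.

\section{Scattering in the model case}\label{sec:scat}

\subsection{Setup}
Let $\tilde K$ be in normal form, and let $H_R(t)$ be obtained by applying $\Op_t$ to its non-scalar part. By Lemma \ref{lem:alg} (3), the coefficients of $H_R(t)$ are bounded in $\LD$ and continuous in $(R,t)\in\overline\nn\times\rr$. We will use two hypotheses:
\[
\begin{array}{rl}
({\rm cl})&\hbox{there is a real-linear propagator }\cR(t,s)\hbox{ on }\cD_1,\hbox{ uniformly bounded on each }\fh^r,\\
&r\in\frac12+\nn,\hbox{ with }\ \partial_t\varphi(\cR(t,s)z)=\i[\Op_t(\tilde K_0),\varphi(\cR(t,s)z)];\\[2mm]
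({\rm mass})&\varepsilon_n=\varepsilon_n^j=0\hbox{ for all }n,j .
\end{array}
\]

\subsection{The quadratic dynamics}
\begin{proposition}\label{prop:quad}
Assume $({\rm cl})$. There is a unitary propagator $\cU_0(t,s)$, bounded in $\LD$, such that $\partial_t\cU_0(t,s)=\i\Op_t(\tilde K_0)\cU_0(t,s)$ on $\cD$ and
\[
\cU_0(t,s)\varphi(z)\cU_0(s,t)=\varphi(\cR(t,s)z).
\]
\end{proposition}
\begin{proof}
Write $\Op_t(\tilde K_0)=d\Gamma(q(t))+G(t)$, where $G(t)$ is the off-shell part. Its kernel is $O(\jb t^{-2})$ in $\cD_2$. The generator of $\cR$ thus differs from $\i q(t)$ by an operator of norm $O(\jb t^{-2})$ on each $\fh^r$. A Dyson series then gives a propagator $u(t,s)$ for $\i q(t)$, uniformly bounded on each $\fh^r$. Since $q(t)$ is symmetric, solutions conserve the $L^2$ norm and are unique, so $u$ is complex-linear and unitary. From $\Gamma(u)^{-1}H_0\Gamma(u)=d\Gamma(u^{-1}\omega u)$ and Lemma \ref{lem:sector} we see that $\Gamma(u(t,s))$ is bounded in $\LD$.

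The operator $G'(t)=\Gamma(u(0,t))G(t)\Gamma(u(t,0))$ again has a kernel which is $O(\jb t^{-2})$ in $\cD_2$. Its iterated commutators with $H_0$ are therefore bounded by $C\jb t^{-2}(H_0+1)$, whence
\[
\|[(H_0+1)^n,G'(t)]\psi\|\le C_n\jb t^{-2}\|(H_0+1)^n\psi\| .
\]
Compress $G'(t)$ to the spectral subspaces $\{H_0\le E\}$. By Gr\"onwall's inequality the resulting unitary propagators are bounded in $\LD$, uniformly in $E,t,s$. By Duhamel's formula they converge, as $E\to\infty$, to a propagator for $G'(t)$. This gives $\cU_0$. Finally, $\cU_0(s,t)\varphi(\cR(t,s)z)\cU_0(t,s)$ has zero derivative in $t$.
\end{proof}

\subsection{Collision terms}
For a tuple $z=(z_1,\dots,z_q)$ of Schwartz functions we set
\[
\sa_z(x)=\tau_x\big(a(z_1)\cdots a(z_q)\big),\qquad|z|=\prod_i\max_{|\alpha|\le2}\|\jb k^{10}\partial^\alpha z_i\|_{L^\infty}.
\]
The following dispersive estimate is proved in Subsect.~\ref{app:disp}.

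\begin{lemma}\label{lem:disp}
Let $z,z'$ have length $r\geq1$, and let $D(x)=\prod_i((z_i)_x|z_i')$. Then $\|D(t,\cdot)\|_{L^\infty}\le C|z||z'|\jb t^{-3/2}$. If $r\geq2$, the same bound holds for $\|D(t,\cdot)\|_{L^2}$ and for the norm of convolution with $D(t,\cdot)$ on $L^2(\rr^3)$.
\end{lemma}

\begin{proposition}\label{prop:kato}
Let $V_1,\dots,V_l\in\fA$ have only collision types. The operator
\[
I(F)=\int_{t_1>\dots>t_l}F_1(x_1)\cdots F_l(x_l)\,\tau_{x_1}(V_1)\cdots\tau_{x_l}(V_l)\,dx_1\cdots dx_l ,
\]
defined at first for compactly supported $F_i$, extends to $F_i\in L^\infty(M)$. It is $O(\prod\|F_i\|_{L^\infty})$ in $\LD$, and it is continuous under bounded almost everywhere convergence of the $F_i$.
\end{proposition}
\begin{proof}
$I(F)$ is a Wick polynomial of bounded degree. By Lemma \ref{lem:sector} it suffices to consider vectors with at most $N$ particles, and constants may depend on $N$.

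\emph{Step 1.} If $z$ has length $q$, then
\begin{align}
\textstyle\int_{\rr^3}\|\sa_z(t,\rx)\psi\|^2d\rx&\le C|z|^2\|\psi\|^2\quad\hbox{for }q\geq1,\label{eq:k1}\\
\textstyle\int_M\|\sa_z(x)\psi\|^2dx&\le C|z|^2\|\psi\|^2\quad\hbox{for }q\geq2 .\label{eq:k2}
\end{align}
Indeed, additional annihilation operators are bounded and the other particles are spectators. So we may assume $N=q=1$, resp. $N=q=2$. Then \eqref{eq:k1} is Plancherel's formula. For \eqref{eq:k2}, let $T_z\psi=\sa_z(\cdot)\psi$. Then $T_zT_z^*$ is a sum of convolutions on $M$ with functions $D$ as in Lemma \ref{lem:disp}, with $r=2$. It is bounded because $\jb t^{-3/2}$ is integrable.

\emph{Step 2.} Let $z,z'$ have lengths at least two. We claim that
\[
(T_{z,z'}\Psi)(x)=\int_{s<t}\sa_z(x)\sa_{z'}(y)^*\Psi(y)\,dy,\qquad y=(s,\ry),
\]
has norm at most $C|z||z'|$ on Fock space valued functions in $L^2(M)$. By Wick's theorem, $(\Psi'|T_{z,z'}\Psi)$ is a sum of terms
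\[
\iint_{s<t}D(x-y)\,\big(\sa_{\tilde z'}(y)\Psi'(x)\,\big|\,\sa_{\tilde z}(x)\Psi(y)\big)\,dx\,dy ,
\]
where $D$ is a product of $r$ contractions and $\tilde z,\tilde z'$ are the uncontracted entries. If $r=0$, use the Cauchy--Schwarz inequality in $(x,y)$ and \eqref{eq:k2}. If $r\geq1$, the integral over $(\rx,\ry)$ is at most
\[
C|z||z'|\jb{t-s}^{-3/2}\|\Psi'(t,\cdot)\|_{L^2}\|\Psi(s,\cdot)\|_{L^2}.
\]
When $\tilde z$ and $\tilde z'$ are both non-empty, this follows from \eqref{eq:k1} and the $L^\infty$ bound on $D$. When exactly one is empty we have $r\geq2$, and it follows from \eqref{eq:k1} and the $L^2$ bound. When both are empty it is the bound on the convolution. Young's inequality in time now proves the claim.

\emph{Step 3.} We may assume that each $V_i$ is a monomial, with kernel $w_i$. Let $\Theta=\Gamma(\omega)$. The norms $\|\Theta^s\cdot\|$ define the topology of each $\cD_N$. Given $s_0$, choose successively $s_0\le s_1\le\dots\le s_l$. By \eqref{eq:defA}, if $s_i$ is large, the function
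\[
\textstyle\prod_a\omega(k_a)^{s_{i-1}}\,w_i(k,k')\,\prod_b\omega(k_b')^{-s_i}
\]
has any prescribed finite number of finite Schwartz seminorms. Expanding it in Hermite functions, we get
\[
\Theta^{s_{i-1}}\tau_x(V_i)\Theta^{-s_i}=\sum_\beta\sa_{z_\beta}(x)^*\,\Theta^{s_{i-1}-s_i}\,\sa_{z_\beta'}(x),\qquad\sum_\beta|z_\beta||z_\beta'|<\infty .
\]
Therefore $\Theta^{s_0}I(F)\Theta^{-s_l}$ is an absolutely convergent sum of products
\[
T_{z^1}^*\,M_1\,T_{z'^1,z^2}\,M_2\cdots M_l\,T_{z'^l},\qquad M_i=F_i(x)\Theta^{s_{i-1}-s_i}.
\]
We have $\|M_i\|\le C\|F_i\|_{L^\infty}$, and $M_i$ converges strongly if $F_i$ converges boundedly almost everywhere. This proves the assertions for $I(F)$. For the adjoint one reverses the order of the times.
\end{proof}

\subsection{Existence of the limits}
Assume $({\rm cl})$. The Dyson series around $\cU_0$ defines a unitary propagator $\cU_R(t,s)\in\LD\fl$ with $\partial_t\cU_R=\i H_R(t)\cU_R$. It is continuous on $\overline\nn\times\rr^2$, and uniformly in $R$
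\begin{equation}\label{eq:apriori}
\cU_R(t,s)=O(\jb{t-s}^n)\ \hbox{ modulo }\lambda^{n+1}.
\end{equation}

\begin{theorem}\label{thm:model}
Assume $({\rm cl})$ and $({\rm mass})$. Then $\cU_R(t,s)$ is bounded in $\LD\fl$ and extends to a continuous unitary-valued function of $(R,t,s)\in\overline\nn\times[-\infty,\infty]^2$. If $({\rm mass})$ holds only up to order $n\geq0$, the same is true modulo $\lambda^{n+1}$.
\end{theorem}
\begin{proof}
We work modulo $\lambda^{n+1}$, and all estimates are uniform in $R$. Write $H_R(t)=V_R(t)+G_R(t)$, where $V_R$ comes from the leading coefficients of collision type. By $({\rm mass})$ and Lemma \ref{lem:alg} (3) we have $G_R(t)=O(\jb t^{-\delta})$.

Let $\cU_R^V$ be the propagator of $V_R$. As $V_R$ has no term of order zero, each coefficient of $\cU_R^V(t,s)$, $t\geq s$, is a finite sum of operators $I(F)$, with $F_i$ of the form $\one_{[s,t]}f_R^a$ or $\one_{[s,t]}\partial_\nu(f_R^a)$. By Prop.~\ref{prop:kato}, the theorem holds for $\cU^V_R$.

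Set $X(t)=\cU_R^V(0,t)\cU_R(t,0)$. Then $\partial_tX=\i G'X$, where
\[
G'(t)=\cU_R^V(0,t)G_R(t)\cU_R^V(t,0)=O(\jb t^{-\delta}).
\]
We cannot apply Gr\"onwall's inequality, since $G'$ loses powers of $H_0$. Instead, for $t\geq1$ let
\[
Y_l(t)=\i^l\int_{t<t_1<\dots<t_l}G'(t_l)\cdots G'(t_1)\,dt_1\cdots dt_l=O(t^{-l(\delta-1)}),
\]
and $Y=\one+Y_1+\dots+Y_N$. Since $\partial_tY_l=-\i Y_{l-1}G'$, we find from \eqref{eq:apriori} that
\[
\partial_t(YX)=\i Y_NG'X=O(t^{n-\delta-N(\delta-1)}).
\]
For $N$ large this is integrable, so $YX$ is bounded. The identity $X=YX-(Y-\one)X$ now shows that $X=O(t^a)$ implies $X=O(1+t^{a+1-\delta})$. After finitely many steps, $X$ is bounded. Then $\partial_tX=O(t^{-\delta})$, and $X(t)$ converges as $t\to+\infty$, uniformly in $R$. The case $t\to-\infty$ is the same. This proves the theorem for $\cU_R(t,0)$, and hence for $\cU_R(t,s)=\cU_R(t,0)\cU_R(s,0)^*$.
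\end{proof}

\begin{remark}\label{rem:flat}
Suppose in addition that $\tilde K_0=0$ and that $\tilde K$ is independent of $x$ for $R=\infty$. The symbol of $G_\infty$ is then both constant and decaying, so it vanishes. Hence $\cU_\infty=\cU_\infty^V$, which is the identity on $\cD_0\oplus\cD_1$.
\end{remark}

\section{Asymptotically Minkowski spacetimes}\label{sec:am}

\subsection{Assumptions}\label{ss:axioms}
A Lorentzian metric for which $dt$ is timelike is described by the triple $\gamma$ of its lapse, shift and spatial metric. This triple takes values in an open convex set. We call the metric \emph{admissible} if $\gamma$ stays in a compact subset of that set. The coordinate speed of light is then bounded, so the level sets of $t$ are Cauchy surfaces. Metrics satisfying $({\rm aM})$ are admissible. We write $\gamma_\eta$ for the triple of $\eta$.

\begin{remark}\label{rem:cerf}
Under the hypotheses of \cite{GW1} there is a time function $\tilde t$ with $\tilde t-t\in\coinf(M)$, see \cite[Prop.~4.3]{GW1}. Take a vector field $X$ with $X\tilde t=1$, equal to $\partial_t$ outside a compact set. Its flow from an early time slice gives a diffeomorphism $\psi$ with $\tilde t\circ\psi=t$. It is the identity at early times and for large $|\rx|$. At late times it equals $(t,\psi_0(\rx))$, where $\psi_0$ is a compactly supported diffeomorphism of $\rr^3$. The group of such diffeomorphisms is connected \cite{Ce}, so we can correct $\psi$ by an isotopy to make it compactly supported. Then $\psi^*g$ satisfies $({\rm aM})$.
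\end{remark}

Let $E$ be the retarded minus the advanced propagator of $P$, so that $[\phi(y),\phi(y')]=-\i E(y,y')$. Let $\overline V_\pm$ be the closed cones of causal covectors containing $\pm dt$. Given a Hadamard two-point function $\Lambda$, the algebra $\cW(g)$ is spanned by the elements
\begin{equation}\label{eq:W}
\int w(y_1,\dots,y_n)\,\wick{\phi(y_1)\cdots\phi(y_n)}_\Lambda ,
\end{equation}
where $w$ is a compactly supported distribution with $\WF(w)\cap(\overline V_+^n\cup\overline V_-^n)=\emptyset$. The algebra does not depend on $\Lambda$. For convergence of $w$ in the sense of H\"ormander \cite[Sect.~8.2]{Hor}, the product is sequentially continuous and the elements with smooth $w$ are sequentially dense \cite{HW1}.

Let $g_\sigma$, $\sigma\in\rr$, be a smooth family of metrics. We call a distribution $w(\sigma,y_1,\dots,y_n)$ \emph{regular} if its wave front set contains no point $(\sigma,\rho;y,\xi)$ with $\xi\in\overline V_+^n\cup\overline V_-^n$. This includes the case $\xi=0$.

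We use only the following properties of the time-ordered products.
\begin{itemize}
\item[(T1)] They are compatible with isometric embeddings that preserve the orientations and have causally convex image.
\item[(T2)] $\cS(F)^*=\cS(F)^{-1}$.
\item[(T3)] $\cS(F+G+H)=\cS(F+G)\cS(G)^{-1}\cS(G+H)$ if $\supp F\cap J^-(\supp H)=\emptyset$.
\item[(T4)] Let $w_l$ be the expectation value of ${\rm T}(\phi^{l_1}(y_1)\cdots\phi^{l_n}(y_n))$ in the quasi-free state with two-point function $\Lambda$. Then this time-ordered product equals
\[
\textstyle\sum_{l'\le l}\binom l{l'}\,w_{l-l'}(y)\,\wick{\phi^{l'_1}(y_1)\cdots\phi^{l'_n}(y_n)}_\Lambda .
\]
\item[(T5)] Let $\Lambda_\sigma$ be Hadamard two-point functions for $g_\sigma$. Suppose that for each point $(\sigma,\rho;y,\xi)$ in the wave front set of $\Lambda$ on $\rr\times M^2$, the point $(y,\xi)$ belongs to the Hadamard wave front set of $g_\sigma$. Then the $w_l$ are regular distributions on $\rr\times M^n$.
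\end{itemize}
These follow from the axioms T1, T7, T8, T9 and T3--T4 of \cite{HW2}, where the existence of such products is proved. That paper sets $m=0$ to simplify the scaling axiom, and the mass is included in \cite{HW3}.

We will need the advanced field
\[
\sA(G;F)=-\i\,\partial_\epsilon\cS(G+\epsilon F)|_{\epsilon=0}\,\cS(G)^{-1}.
\]
It is linear in $F$, and selfadjoint by (T2). By (T3) it does not change if $G$ is modified away from $J^+(\supp F)$.

\subsection{Metrics that are flat in the future}
Let $g$ be admissible and equal to $\eta$ at late times. Let $e_k^g$ be the solution of $Pe^g_k=0$ which equals $e_k$ at late times. We define $\pi^g$ on \eqref{eq:W}, for $\Lambda=\int e^g_k\otimes\overline{e_k^g}\,dk$, by substituting
\begin{equation}\label{eq:modes}
\phi^g(y)=\int\big(e_k^g(y)a(k)+\overline{e_k^g(y)}a^*(k)\big)dk
\end{equation}
and normal ordering. A curve in $\fA$ is called \emph{smooth} if its kernels are smooth in all variables and each derivative of the curve is locally bounded in $\fA$. The next two lemmas are proved in Subsects.~\ref{app:micro} and \ref{app:curve}.

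\begin{lemma}\label{lem:micro}
The map $\pi^g$ is a sequentially continuous $*$-homomorphism $\cW(g)\to\fA$. Let $g_\sigma$ be a smooth family of uniformly admissible metrics, all equal to $\eta$ after some fixed time. If $w$ is regular and supported in a fixed compact set of $M^n$, then the image of \eqref{eq:W} under $\pi^{g_\sigma}$ is a smooth curve in $\fA$. So is each coefficient of $\pi^{g_\sigma}(\cS(F_\sigma))$, for a smooth family of sources $F_\sigma$ supported in a fixed compact set.
\end{lemma}

\begin{lemma}\label{lem:curve}
Let $U$ be open in a Fr\'echet space. Let $\Phi:U\to\fA$ have bounded degree and map smooth curves to smooth curves. Then the values of its kernels are smooth functions on $U$, to which the chain rule applies. Moreover $d^l\Phi(u)(v_1,\dots,v_l)$ is bounded in $\fA$ when $u$ ranges over a compact set and the $v_i$ over a bounded set.
\end{lemma}

\subsection{Reduction to the model case}
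Assume $({\rm aM})$. Let $\theta\in C^\infty(\rr;[0,1])$ equal $1$ on $]-\infty,-1]$ and $0$ on $[0,\infty[$, and set $\theta_t(y)=\theta(y^0-t)$. Let $g_t$ be the metric with triple $\gamma_\eta+\theta_{t+2}(\gamma-\gamma_\eta)$. It equals $g$ on $M_t=\{y^0<t+1\}$ and $\eta$ on $\{y^0\geq t+2\}$. Thus $\pi_t=\pi^{g_t}$ is defined on the elements of $\cW(g)$ supported in $M_t$.

Fix an interaction $L$ and a source $J$, and set
\[
P_t=|g_t|^{1/2}(-\Box_{g_t}+m^2),\qquad F_t=L[\theta_tf]+\theta_tJ .
\]
A function multiplies a source by multiplying its test functions, and a dot stands for $\partial_t$. Choose a real $\zeta\in\coinf(\rr^3)$ with $\int\zeta=1$, and let $\zeta_\rx(y)=\zeta(\ry-\rx)$. We define $K_0$ and $K^J$ by
\begin{equation}\label{eq:defK}
\begin{aligned}
\tau_xK_0(x)&=-\frac12\int\zeta_\rx\,\wick{\phi^{g_t}\dot P_t\phi^{g_t}}\,dy,\\
\tau_x(K^J-K_0)(x)&=\pi_t\big(\sA(F_t;\zeta_\rx\dot F_t)\big),
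\end{aligned}
\end{equation}
and we write $K$ for $K^J$ with $J=0$.

\begin{proposition}\label{prop:red}
The family $K$ extends to $R=\infty$ and satisfies $({\rm mod})$. Its leading coefficients depend neither on $g$ nor on the cutoff. Each coefficient of $K^J-K$ lies in all $\Sigma^\mu$, and for $R=\infty$ the symbol $K^J$ is independent of the cutoff. For $\supp u\subset M_t$ and finite $R$,
\begin{align}
\partial_t\pi_t(\phi(u))&=\i[\Op_t(K_0),\pi_t(\phi(u))],\label{eq:ev0}\\
\pi_t\big(\partial_t\cS(F_t)\,\cS(F_t)^{-1}\big)&=\i\,\Op_t(K^J-K_0).\label{eq:ev1}
\end{align}
\end{proposition}
\begin{proof}
\emph{Step 1.} Identity \eqref{eq:ev1} follows from $\int\zeta_\rx\,d\rx=1$. To prove \eqref{eq:ev0}, write $\phi_t=\phi^{g_t}$. Then $P_t\dot\phi_t=-\dot P_t\phi_t$, and $\dot\phi_t$ vanishes at late times. So $\dot\phi_t$ is given by the advanced propagator. As $\dot P_t$ is supported in $\{t+1\le y^0\le t+2\}$, we get for $y\in M_t$
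\[
\dot\phi_t(y)=\int E_{g_t}(y,y')(\dot P_t\phi_t)(y')\,dy'=\i\Big[-\frac12\int\wick{\phi_t\dot P_t\phi_t}\,dy',\ \phi_t(y)\Big].
\]
In the last equality we used that $\dot P_t$ is formally symmetric.

\emph{Step 2.} We show that $K^J(x)$ is local. Let $\mathcal O$ be an open, convex, relatively compact set of triples containing the closure of the range of $\gamma$. Let $c_0$ bound the speed of light for triples in $\mathcal O$. The source $F_t$ is supported in $\{y^0\le t\}$, and the part of $J^+(\supp\zeta_\rx\dot F_t)$ in this half-space lies within a fixed distance of $x$. In \eqref{eq:defK} we may therefore cut off $F_t$ to a double cone
\[
\{|\ry-\rx|+c_0|y^0-t|<c_1\}
\]
of fixed size, chosen to contain also the support of $\zeta_\rx\dot P_t$. This cone is causally convex for all the metrics considered. By finite speed of propagation, the modes $e_k^{g_t}$ on it depend only on $g$ within a fixed distance of $x$.

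By (T1), $K^J(x)$ thus depends only on the translates by $x$ of $\gamma$, $f$ and $J$, restricted to a fixed ball. This defines it also for $f=1$. Let $\kappa\in\coinf(M;[0,1])$ equal $1$ on that ball. Then
\begin{equation}\label{eq:Phi}
K(x)=\Phi(\mathsf h_x,\mathsf f_x),\qquad\mathsf h_x=\kappa\,(\gamma-\gamma_\eta)(x+\cdot),\quad\mathsf f_x=\kappa\,f(x+\cdot).
\end{equation}
Here $\Phi(\mathsf h,\mathsf f)=\sum\lambda^n\Phi_n(\mathsf h,\mathsf f)$ is the value $K(0)$ for the triple $\gamma_\eta+\mathsf h$ and the coupling function $\mathsf f$. It is defined whenever $\gamma_\eta+\mathsf h$ has values in $\mathcal O$. This is an open convex subset of the Fr\'echet space of smooth pairs supported in $\supp\kappa$.

\emph{Step 3.} By Lemma \ref{lem:micro} each $\Phi_n$ maps smooth curves to smooth curves. (For $\Phi_0$, note that the kernel of a smooth family of differential operators is regular.) The maps $x\mapsto\mathsf h_x$ and $x\mapsto\mathsf f_x$ are Fr\'echet space valued symbols of orders $-\delta$ and $0$, uniformly in $R$. By Ascoli's theorem the pairs $(s\mathsf h_x,\mathsf f_x)$, $0\le s\le1$, lie in a compact subset of the domain of $\Phi$. Lemma \ref{lem:curve} and the chain rule show that
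\[
\Phi_n(\mathsf h_x,\mathsf f_x)-\Phi_n(0,\mathsf f_x)=\int_0^1d\Phi_n(s\mathsf h_x,\mathsf f_x)(\mathsf h_x,0)\,ds
\]
is bounded in $S^{-\delta}(\fA)$. Now $\Phi_0(0,\cdot)=0$. For $n\geq1$, $\Phi_n(0,\cdot)$ comes from a bounded symmetric $n$-linear map $\Psi_n$, because $\Phi$ depends on $\lambda$ and $\mathsf f$ only through $\lambda\mathsf f$. Modulo symbols of order $-2$ we have $\mathsf f_x=f(x)\kappa+\partial_\nu f(x)\,y^\nu\kappa$. Hence $K_n\in\cC_n$, with leading coefficients
\[
\Psi_n(\kappa,\dots,\kappa),\qquad\Psi_n(\kappa,\dots,\kappa,y^\nu\kappa).
\]
These involve only the flat theory, and by Step 2 they do not depend on $\kappa$. Indeed, the remainder has compact support in $x$ for finite $R$, and converges for each $x$ since $\mathsf f_x\to\kappa$. The same argument applies with the test functions of $J$ as further variables. Each coefficient of $K^J-K$ has compact support in $x$, uniformly in $R$.
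\end{proof}

We apply Prop.~\ref{prop:nf} to $K$ and obtain $\tilde K$. Applying the same gauge transformations to $K^J$, and adding the same divergences, we obtain $\tilde K^J$. It differs from $\tilde K$ by terms lying in all $\Sigma^\mu$, so it is also in normal form, with the same $\varepsilon_n,\varepsilon_n^j$.

\subsection{The free field and its Feynman propagator}\label{ss:free}
The \emph{amplitude} of a real solution of the flat equation is the function $z$ such that the solution equals $2\,{\rm Re}\int\i z(k)e_k\,dk$. The norm of $z$ in $\fh^r$ is equivalent to the norm of the Cauchy data in $H^{r+1/2}\oplus H^{r-1/2}$.

Let $v$ be a real solution of $Pv=0$ with Cauchy data in $H^\infty$. Continue $v$ from $M_t$ as a solution for $g_t$, and let $\varrho_tv$ be its amplitude at late times. The commutation relations give $\pi_t(\phi(u))=\varphi(\varrho_tEu)$.

All derivatives of $g$ are $O(\jb t^{-1-\delta})$, and $\partial_t$ is uniformly timelike for large $|t|$. The energy estimates for $\partial_\rx^\alpha v$ therefore show that the Cauchy evolution is uniformly bounded on $H^{l+1}\oplus H^l$ for each $l\in\nn$. Consequently $\varrho_t\varrho_s^{-1}$ is uniformly bounded on $\fh^r$, $r\in\frac12+\nn$. As $\delta>1$, Duhamel's formula shows that $\varrho_tv$ converges in $\cD_1$ as $t\to\pm\infty$. The limits $\varrho_{\out/\inn}v$ are the amplitudes of the flat solutions asymptotic to $v$.

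Let $\alpha_t$ be the composition of the automorphisms $\exp(\i[\Op_t(B),\cdot])$, for the shears $B$ used in Prop.~\ref{prop:nf}. Then $\alpha_t\varphi(z)=\varphi(\beta_tz)$, where $\beta_t^{\pm1}=\one+O(\jb t^{-\delta})$ on each $\fh^r$ by Schur's lemma. We set
\[
\tilde\pi_t=\alpha_t\circ\pi_t,\qquad\cR(t,s)=\beta_t\varrho_t\varrho_s^{-1}\beta_s^{-1}.
\]
By \eqref{eq:rules}, equation \eqref{eq:ev0} holds for $\tilde\pi_t$ and $\tilde K_0$. The solutions $Eu$ with $\supp u\subset M_t$ are all those with compactly supported Cauchy data. By density, $\cR$ satisfies $({\rm cl})$.

By Prop.~\ref{prop:quad} we have $\tilde\pi_t(A)=\cU_0(t,s)\tilde\pi_s(A)\cU_0(s,t)$ for products of fields supported in $M_s\cap M_t$. By continuity this holds for all $A\in\cW(g)$ supported there. By Thm.~\ref{thm:model} with $n=0$, $\cU_0$ extends to infinite times. We can thus define, for any sufficiently large $t$,
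\[
\pi_{\out/\inn}(A)=\cU_0(\pm\infty,t)\,\tilde\pi_t(A)\,\cU_0(t,\pm\infty),\qquad\bS_0=\cU_0(+\infty,-\infty).
\]
Then $\pi_{\out/\inn}(\phi(u))=\varphi(\varrho_{\out/\inn}Eu)$. These are therefore the representations of the \emph{out} and \emph{in} vacua \cite{GW3}, and $\bS_0$ is the free $S$-matrix, with a particular choice of its phase.

Since $\bS_0$ implements a bosonic Bogoliubov transformation, $\bS_0^{-1}\Omega$ is a Gaussian vector \cite[Ch.~11]{DG}. Hence $(\Omega|\bS_0\Omega)\neq0$ and $\jb\cdot_\F$ obeys Wick's rule. The function $v(y)=\jb{{\rm T}\phi(y)\phi(u)}_\F$ solves $Pv=-\i u$. At late times only the annihilation part of $\pi_\out(\phi(y))$ contributes to it, and at early times only the creation part of $\pi_\inn(\phi(y))$. So its scattering data contain only the frequencies $\e^{\mp\i\omega t}$ at $t=\pm\infty$. These are the boundary conditions of \cite{GW1}, up to the convention that exchanges Feynman and anti-Feynman. They determine $v$. Indeed, the conserved charge of a homogeneous solution satisfying them has opposite signs at the two ends, so its scattering data vanish. Thus $v=-\i G_\F u$.

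\subsection{The $S$-matrix at finite cutoff}
Let $\cU_R^J$ be the propagator associated with $\tilde K^J$, and let $\cU_R$ be the one for $J=0$. For finite $R$ all terms of positive order decay rapidly. So $\cU_R^J$ extends to infinite times even without $({\rm mass})$.

By \eqref{eq:ev1}, the operator $W(t)=\cU_0(t,-\infty)\pi_\inn(\cS(F_t))$ solves $\partial_tW=\i\Op_t(K')W$, where $K'$ is obtained from $K^J$ by the steps of order zero in Prop.~\ref{prop:nf}. Let $D_R(t)$ be the ordered product of the unitaries $\exp(\i\lambda^n\Op_t(B))$ for the remaining steps. For finite $R$ these $B$ are in $S^{-\infty}(\fA)$, so $D_R(t)\to\one$ as $t\to\pm\infty$. By \eqref{eq:rules}, $D_RW$ solves the equation with generator $\Op_t(\tilde K^J)$, and it tends to $\one$ at $-\infty$. Hence
\begin{equation}\label{eq:DW}
D_R(t)W(t)=\e^{\i\vartheta_R^J(t)}\cU_R^J(t,-\infty),
\end{equation}
where $\vartheta_R^J(t)\in\lambda\rr\fl$ is the integral of the scalar part of $\tilde K^J$ over $\{y^0<t\}$. Letting $t\to+\infty$ and writing $\vartheta^J_R=\vartheta_R^J(+\infty)$, we get
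\begin{equation}\label{eq:key}
\bS_0\,\pi_\inn\big(\cS(L[f_R]+J)\big)=\e^{\i\vartheta_R^J}\,\cU_R^J(+\infty,-\infty).
\end{equation}

\subsection{Mass renormalization}
\begin{proposition}\label{prop:mass}
For each $L^0$ there is $c(\lambda)\in\lambda\rr\fl$ such that $({\rm mass})$ holds for $L=L^0+c(\lambda)\phi^2$. For any other $c(\lambda)$, assertion {\rm(1)} of Thm.~\ref{thm:main} fails on Minkowski space.
\end{proposition}
\begin{proof}
The functions $\varepsilon_n,\varepsilon_n^j$ do not depend on $g$ or on the cutoff. So we may take $g=\eta$ and $f_R=\chi(\cdot/R)$, with any real $\chi\in\coinf(M)$ such that $\chi(0)=1$. Then $K_0=0$, $\bS_0=\one$, and $\pi_\inn$ is the vacuum representation.

Suppose that $c_1,\dots,c_{n-1}$ have been chosen so that $({\rm mass})$ holds below order $n$. Let $T(f)$ be the one-particle block of the coefficient of $\lambda^n$ in $\cS(L[f])/\jb{\cS(L[f])}_\F$. By (T1) it is Lorentz covariant.

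If we delete the two explicit terms \eqref{eq:onebody} from $\tilde K_n$, then Thm.~\ref{thm:model} and Remark \ref{rem:flat} apply modulo $\lambda^{n+1}$. To this order the deleted terms enter the Dyson series linearly. So \eqref{eq:key} gives
\begin{equation}\label{eq:T}
T(f_R)=\i\int\big(f_R^n\,\tau_xQ(\varepsilon_n)+\partial_j(f_R^n)\,\tau_xQ(\varepsilon_n^j)\big)dx+o(1).
\end{equation}
Let $\hat k=(\omega(k),k)$. For $F\in\coinf(M)$ we have, as forms on $\coinf(\rr^3)$,
\begin{equation}\label{eq:ray}
R^{-1}\int F(x/R)\,\tau_xQ(\varepsilon)\,dx\ \to\ \omega(k)\varepsilon(k)\int_\rr F(s\hat k)\,ds ,
\end{equation}
where the right side acts by multiplication. To see this, substitute $k'=k-p/R$ in the matrix element, and use dominated convergence and Fourier inversion in $p$.

Thus $R^{-1}T(f_R)\to\i\omega\varepsilon_n\int\chi^n(s\hat k)ds$. Lorentz covariance implies that $\omega\varepsilon_n$ is constant. Adding $c_n\phi^2$ to $L_n$ adds to $T(f)$ the one-particle block of $\i c_n\int f^n\wick{\phi^2}dx$. The $(1,1)$ kernel of $\wick{\phi^2(0)}$ is $(2\pi)^{-3}(\omega(k)\omega(k'))^{-1/2}$. The computation \eqref{eq:ray} then shows that $c_n$ is added to $\omega\varepsilon_n$. Hence exactly one real $c_n$ gives $\varepsilon_n=0$. For any other value $T(f_R)$ diverges, which contradicts assertion (1).

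With this choice of $c_n$, \eqref{eq:T} and \eqref{eq:ray} show that $T(f_R)$ tends to multiplication by
\[
\mu_\chi(\hat k)=\i\omega(k)\,\varepsilon_n^j(k)\int(\partial_j\chi^n)(s\hat k)\,ds .
\]
Covariance means that $\mu_{\chi\circ\ell}(\hat k)=\mu_\chi(\ell\hat k)$ for proper orthochronous Lorentz transformations $\ell$. For fixed $k$, the vector $\big(\int(\partial_j\chi^n)(s\hat k)ds\big)_j$ takes all values in $\rr^3$ as $\chi$ varies. Taking rotations for $\ell$, we find $\varepsilon_n^j(0)=0$. So all $\mu_\chi$ vanish at $k=0$. Taking boosts, we find that they vanish everywhere. Hence $\varepsilon_n^j=0$, which completes the induction.
\end{proof}

\subsection{Proof of Thm.~\ref{thm:main}}
We choose $c(\lambda)$ as in Prop.~\ref{prop:mass}, which also gives its uniqueness.

\emph{Proof of (1) and (2).} By Thm.~\ref{thm:model}, $\cU_R^J(+\infty,-\infty)$ converges to the unitary $\cU_\infty^J(+\infty,-\infty)$. The difference $\vartheta_R^J-\vartheta_R^0$ converges by dominated convergence. By \eqref{eq:key}, $\cN_R=\e^{\i\vartheta_R^0}\,b_R$, where
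\[
b_R=\frac{(\Omega|\cU_R(+\infty,-\infty)\Omega)}{(\Omega|\bS_0\Omega)}\in1+\lambda\cc\fl
\]
converges. The expression in (1) is therefore equal to
\[
\frac{|b_R|}{b_R}\,\e^{\i(\vartheta_R^J-\vartheta_R^0)}\,\cU_R^J(+\infty,-\infty),
\]
and it converges in $\LD\fl$ to a unitary. The limit is determined by $\tilde K$ and $\tilde K^J$ at $R=\infty$. These do not depend on the cutoff, by Props.~\ref{prop:red} and \ref{prop:nf}. This proves (1). Assertion (2) follows, since the phase cancels in both expressions.

\emph{Proof of (3).} Take $J=0$ and write $u_x=u(\cdot-x)$. As $\supp u_x\subset\{y^0<t-1\}$, (T3) gives
\[
-\i\,\cS(L[f])^{-1}\partial_\epsilon\cS\big(L[f]+\epsilon\phi(u_x)\big)|_{\epsilon=0}=\cS(F_t)^{-1}\sA\big(F_t;\phi(u_x)\big)\cS(F_t).
\]
The element $\tau_{-x}\pi_t(\sA(F_t;\phi(u_x)))$ has the form \eqref{eq:Phi}, and Step 3 of the proof of Prop.~\ref{prop:red} applies to it. We act on it with the maps $\e^{\i\,\ad_B}$ for all the gauge transformations. Using \eqref{eq:DW} and letting $R\to\infty$, we obtain
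\begin{equation}\label{eq:field}
\phi_{\rm int}(u_x)=\cU_\infty(-\infty,t)\,\tau_x(A(x))\,\cU_\infty(t,-\infty),\qquad A-A^\eta\in S^{-\delta}(\fA)\fl .
\end{equation}
Here $A^\eta$ is the constant symbol obtained for $g=\eta$.

We insert \eqref{eq:field} in the integral in (3). For each $N$ we can write $v=\partial_t^Nv_N$, with $\|v_N(t,\cdot)\|_{L^1}=O(\jb t^2)$. Integrating by parts in $t$, we see that the scalar part of $A$ contributes $O(|T|^{2-N})$.

For the non-scalar part, $\int\overline v\,\tau_xA\,d\rx$ is bounded in $\LD$ by Lemma \ref{lem:alg} (3), since $\|v(t,\cdot)\|_{L^2}$ is constant. In matrix elements we may therefore replace $\cU_\infty(t,-\infty)$ by its limit. This limit is $\one$ as $T\to-\infty$, and $\bS$ up to a phase as $T\to+\infty$. By the same lemma, $A-A^\eta$ contributes $O(|T|^{-\delta})$. The types with $p,q\geq1$ contribute $O(|T|^{-3/2})$, because $\|v(t,\cdot)\|_{L^\infty}=O(|t|^{-3/2})$.

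There remain the parts of $A^\eta$ of type $(p,0)$ or $(0,p)$. After integration in $\rx$, their kernels are fixed Schwartz functions multiplied by
\[
\exp\Big(\i t\big(\omega(\textstyle\sum k_i)\pm\sum\omega(k_i)\big)\Big).
\]
The frequency vanishes nowhere, except for the type $(0,1)$, where it vanishes identically. By dominated convergence, only that type survives the average over $t$.

To identify it, take $g=\eta$. By \eqref{eq:field} and Remark \ref{rem:flat}, the $(0,1)$ kernel $w_u$ of $A^\eta$ satisfies
\[
\int w_u(k)z(k)\,dk=(\Omega|\phi_{\rm int}(u)a^*(z)\Omega).
\]
The right side is a distribution in $u$, being a pointwise limit of distributions. The field $\phi_{\rm int}$ is Poincar\'e covariant, by (T1) and independence of the cutoff. Translation covariance gives $w_u(k)=Z(k)\int u\,e_k\,dx$, and Lorentz covariance shows that $Z$ is constant. In order zero, $Z=1$. The surviving term is then $Z\,a(z^u)$, as claimed. \qed

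\appendix
\section{}\label{app}

\subsection{Proof of Lemma \ref{lem:disp}}\label{app:disp}
Let $\Xi$ be a real function on a closed unit ball of $\rr^3$. Assume that $\Xi''\geq\epsilon>0$ and that the derivatives of $\Xi$ of orders two and three are bounded by a fixed constant. If $k_0$ minimizes $\Xi$ on the ball, convexity gives $|\nabla\Xi(k)|\geq\epsilon|k-k_0|$. Let $b$ be supported in the ball and $|t|\geq1$. We cut out the region $|k-k_0|\lesssim|t|^{-1/2}$ and integrate by parts twice in the rest. This gives
\[
\Big|\int\e^{\i t\Xi}b\,dk\Big|\le C\|b\|_{C^2}\Big(|t|^{-3/2}+t^{-2}\epsilon^{-4}\int_{|k|\geq|t|^{-1/2}}|k|^{-4}dk\Big)\le C\epsilon^{-4}|t|^{-3/2}\|b\|_{C^2}.
\]
Since $\omega''(k)\geq c\jb k^{-3}$, this applies to the phases $\omega(k)-k\cdot\rx/t$ and $\omega(k)+\omega(p-k)$, uniformly in $\rx$ and $p$, with $\epsilon^{-4}=O(\jb k^{12})$. The amplitudes $\overline{z_i}z_i'$ are $O(\jb k^{-20})$ in $C^2$, so we can sum over a partition of unity by unit balls.

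Let $D_i$ be the factors of $D$, and denote the Fourier transform in $\rx$ by a hat. The first phase gives $\|D_i\|_{L^\infty}=O(\jb t^{-3/2})$, and the second gives $\|\widehat{D_1D_2}\|_{L^\infty}=O(\jb t^{-3/2})$. Moreover $\|D_i\|_{L^2}$ and $\|\widehat{D_i}\|_{L^1}$ are bounded. The three estimates follow. \qed

\subsection{Proof of Lemma \ref{lem:micro}}\label{app:micro}
As a distribution in $(\sigma,y,y')$, the propagator $E_{g_\sigma}$ satisfies
\begin{equation}\label{eq:WFE}
\WF(E)\subset\{(\sigma,\rho;y,\xi;y',-\xi'):\ (y,\xi)\sim_\sigma(y',\xi')\}.
\end{equation}
Here $\sim_\sigma$ means that the covectors are non-zero and lie on one null bicharacteristic of $g_\sigma$. Indeed, for short times the Cauchy evolution is a sum of two oscillatory integrals, up to a kernel smooth in all variables \cite[Sect.~5.1]{Dui}. Their phases and amplitudes solve the eikonal and transport equations, so they depend smoothly on $\sigma$. Over a compact set, finitely many compositions of such evolutions suffice.

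Let $\chi(t)$ be a smooth function which passes from $0$ to $1$ inside the flat region. Set $Uv(\sigma,\cdot)=E_{g_\sigma}[P,\chi]v$. Then $Ue_k=e_k^{g_\sigma}$, and on compact sets $Uv$ depends only on the restriction of $v$ to a compact set. The function $\Lambda_\sigma$ is obtained by applying $U$ to both variables of the Minkowski two-point function. By \eqref{eq:WFE} it satisfies the hypothesis of (T5).

By (T4) and (T5), the coefficients of $\cS(F_\sigma)$ are therefore of the form \eqref{eq:W} with regular $w$. Here we use that regularity is preserved when a variable is integrated out or repeated, since the cones $\overline V_\pm$ are convex and contain $0$. It thus suffices to treat \eqref{eq:W}. Its kernels are sums of terms
\begin{equation}\label{eq:ker}
\int w(\sigma,y)\prod_{i\le p}\overline{e_{k_i}^{g_\sigma}}(y_i)\prod_{i>p}e_{k_i'}^{g_\sigma}(y_i)\,dy .
\end{equation}

Call a family of distributions \emph{precompact in a closed cone} $\Gamma$ if each sequence in it has a subsequence which converges in H\"ormander's space $\mathcal D'_\Gamma$. For all $r,\alpha$, the family $\jb k^r\partial_k^\alpha\overline{e_k}$, $k\in\rr^3$, is precompact in the flat cone $\overline V_+$, since it tends to zero there as $k\to\infty$. The operations of \cite[Sect.~8.2]{Hor} are sequentially continuous. By \eqref{eq:WFE}, the family $\jb k^r\partial_k^\alpha\overline{e_k^{g_\sigma}}$ on $\rr\times M$ is thus precompact in a closed cone on which $\xi\in\overline V_+\setminus0$.

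Since $w$ is regular, the products
\[
w(\sigma,y)\prod_{i\le p}\jb{k_i}^r\,\partial_{k_i}^{\alpha_i}\overline{e_{k_i}^{g_\sigma}}(y_i)
\]
are precompact in a closed cone which contains no point with $\xi=0$. Indeed, $\xi=0$ would force the covector contributed by $w$ to lie in $\overline V_-^n$. Paired with a test function of $y$, these products therefore give a bounded family in $C^\infty(\rr_\sigma)$. By the Banach--Steinhaus theorem, each of their $\sigma$-derivatives is an equicontinuous family of distributions in $y$, locally uniformly in $\sigma$. In particular it has uniformly finite order.

By energy estimates, all derivatives of $e_{k'}^{g_\sigma}(y)$ in $(\sigma,k',y)$ grow at most polynomially in $k'$, locally uniformly in $(\sigma,y)$. This proves the first bound in \eqref{eq:defA} for \eqref{eq:ker} and for its $\sigma$-derivatives. The second follows by exchanging the two cones.

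For a fixed metric, the same argument applies when $w$ runs through a convergent sequence. This gives the sequential continuity of $\pi^g$. On elements with smooth $w$, $\pi^g$ is the Fock representation \eqref{eq:modes}. By density it is a $*$-homomorphism on $\cW(g)$. \qed

\subsection{Proof of Lemma \ref{lem:curve}}\label{app:curve}
A scalar function on $U$ which is smooth along smooth curves is continuous. It has symmetric multilinear derivatives of all orders, which obey the chain rule \cite[Ch.~I]{KM}. This applies to the values of the kernels of $\Phi$ and of their derivatives in $(k,k')$.

For the bound we use the curve construction of \cite[Sect.~12]{KM}. By polarization it suffices to take $v_1=\dots=v_l$. If the bound fails, there are $r$, and sequences $u_n$ in the compact set and $v_n$ in the bounded set, such that
\[
\|d^l\Phi(u_n)(v_n,\dots,v_n)\|_{r,n}>n^{nl+1}.
\]
Since $\|\cdot\|_{r,n}$ decreases with $n$, this inequality persists when we pass to a subsequence and relabel. So we may assume that $u_n\to u\in U$ faster than any power of $1/n$, in every seminorm. Let $\chi\in\coinf(]-1,1[)$ equal $1$ near $0$. For large $n_0$,
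\[
c(\sigma)=u+\sum_{n\geq n_0}\chi\big(4n^2(\sigma-\tfrac1n)\big)\big(u_n-u+(\sigma-\tfrac1n)n^{-n}v_n\big)
\]
is a smooth curve in $U$, and the summands have disjoint supports. But
\[
\|(\Phi\circ c)^{(l)}(1/n)\|_{r,n}>n\ \hbox{ for all }n\geq n_0 .
\]
Hence $(\Phi\circ c)^{(l)}$ is not bounded in $\fA$ near $\sigma=0$, a contradiction. \qed

\end{document}
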